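\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\large\bfseries Stability for symmetric diffeomorphism groups by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
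\maketitle

\begin{abstract}
Palmer proved that the homology of symmetric diffeomorphism groups is stable under parametric connected sum along a submanifold, and deduced stability for moduli spaces of manifolds with conical singularities. We give a short direct proof. An inclusion--exclusion complex and one general position argument reduce the theorem to Nakaoka's stability theorem for symmetric groups. No stability or disjunction theorem for spaces of submanifolds is assumed. The proof also removes two of the three hypotheses, weakens the third, and improves the integral stable range by one.
\end{abstract}

\section{Introduction}

The unordered configuration spaces of a connected manifold $M$ with non-empty boundary are homologically stable, by work of McDuff and Segal \cite{McD75,Seg79}. Tillmann \cite{Til16} carried this over to the diffeomorphisms of $M$ that permute $n$ marked points, or $n$ connected summands. Palmer \cite{Pal18} then replaced the points by copies of a closed manifold $P$. Connected sum becomes \emph{parametric connected sum} along $P$, an operation that includes surgery, and marked points become \emph{conical singularities}.

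The purpose of this paper is to give a simpler proof of Palmer's theorem. We treat an embedded copy of $P$ as a single particle, and say that two particles \emph{collide} if they intersect. If $\delta_{ab}$ is the indicator function of a collision between particles $a$ and $b$, then the indicator function of the configuration space is
\begin{equation}\label{eq:mayer}
\prod_{a<b}(1-\delta_{ab})=\sum_{\Gamma}(-1)^{|\Gamma|}\prod_{ab\in\Gamma}\delta_{ab},
\end{equation}
where $\Gamma$ runs over graphs on $n$ vertices. We use this identity at the level of singular chains. The isolated vertices of $\Gamma$ are unconstrained particles, for which stability comes from the symmetric groups. On the remaining $j$ vertices the graphs cancel down to forests, and general position shows that these contribute only in degrees at least $j/2$. Adding the two estimates gives the stable range.

\subsection{Results}

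Let $M$ be a connected $m$-manifold, not necessarily compact, let $N$ be a compact $m$-manifold, and let $P\neq\varnothing$ be a closed $p$-manifold. Fix embeddings of $P$ into $\partial M$ and into the interior of $N$, and an isomorphism between its normal bundles in $M$ and $N$. Write $T\to P$ for the unit disc bundle of this bundle in some metric, and $\Diff_{\mathrm{fib}}(T)$ for the group of diffeomorphisms of $T$ that take fibres to fibres by linear isometries. A subgroup $H\leq\Diff_{\mathrm{fib}}(T)$ determines two sequences of \emph{symmetric diffeomorphism groups}
\begin{equation}\label{eq:groups}
\Sigma_H\Diff(M\sharp_{nP}nN)\qquad\text{and}\qquad\Sigma_H\Diff(M,nT),
\end{equation}
with stabilisation maps from the $n$th term to the next; see \S\ref{s:groups}. The homology of a topological group will mean that of its classifying space.

\begin{thmA}
Suppose that $m\geq 2p+2$, and let $H\leq\Diff_{\mathrm{fib}}(T)$ be any subgroup. The stabilisation maps of both groups \eqref{eq:groups} are split-injective on homology in every degree, and are isomorphisms in degrees at most $n/2$. This holds with coefficients in any abelian group.
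\end{thmA}

Collapsing $n$ parallel tubular neighbourhoods of $P$ in $M$ gives a space $\mathbf M_n$ with $n$ conical singularities of link $\partial T$, and a diffeomorphism group $\Diff_H^{\partial T}(\mathbf M_n)$; see \S\ref{s:cones}.

\begin{corC}
If $m\geq2p+2$, the conclusions of Theorem A also hold for $\Diff_H^{\partial T}(\mathbf M_n)$.
\end{corC}

We deduce these from Theorem B, a stability theorem for particles in an arbitrary space with a collision relation, which is stated in \S\ref{s:collisions}.

\begin{rmk}[The hypotheses]
These statements contain Theorem A and Corollary C of \cite{Pal18}. There it is assumed that (a) $m\geq2p+3$, (b) $H$ satisfies certain openness, closedness and connectedness conditions, and (c) every element of $H$ extends over $N$. The integral range obtained there is $n/2-1$.
\end{rmk}

Apart from textbook algebraic and differential topology, we use two results.

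\begin{thm}[Nakaoka \cite{Nak60}; see \cite{Ker05} for a short proof]\label{t:nakaoka}
The map $H_q(\Sigma_{k-1};\mathbb Z)\to H_q(\Sigma_k;\mathbb Z)$ is an isomorphism for $q<k/2$.
\end{thm}

\begin{thm}[Isotopy extension \cite{Pal60,Cer61}]\label{t:isotopy}
Let $e\colon K\to V$ be an embedding of a compact manifold, possibly with boundary, into a manifold without boundary. The map $\Diff_c(V)\to\Emb(K,V)$, $\varphi\mapsto\varphi\circ e$, defined on compactly supported diffeomorphisms, has a continuous section near $e$.
\end{thm}

\subsection{Earlier work}

The proof in \cite{Pal18} starts from stability for moduli spaces of disconnected submanifolds, which is the subject of the separate paper \cite{Pal21} and is proved with semi-simplicial resolutions. It passes from there to polynomial twisted coefficients, then to labelled submanifolds, and finally to diffeomorphism groups.

The closest later work is that of Gu\`es \cite{Gue25}. He reproves stability for spaces of submanifolds, reaching the bound $m\geq2p+2$, and treats some classes of symmetric diffeomorphism groups. Like ours, his argument reduces to the symmetric groups by way of ordered configurations. It does so using the Goodwillie--Klein multiple disjunction theorem (an easier version suffices for $m\geq2p+3$), the generalised Blakers--Massey theorem, FI-homology and the classification of FI$\sharp$-modules. Here these are replaced by the dimension count of Lemma \ref{l:position} and the elementary argument of \S\ref{s:proofB}.

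Several of our ingredients are old. For configurations of points, the complex of \S\ref{s:proofB} goes back to Bendersky and Gitler \cite{BG91} (see also \cite{BS12}), and Chandler and Sazdanovi\'c \cite{CS19} reduce such complexes to forests. Petersen \cite{Pet17} and Tosteson \cite{Tos16} use related resolutions to prove representation stability for points in general spaces; hypothesis (iii) of Theorem B is similar to Tosteson's criterion. Formula \eqref{eq:mayer} is Mayer's expansion from statistical mechanics. Grouping its terms into intervals indexed by trees is an idea of Penrose \cite{Pen67}, and our rule for choosing a forest is the first step of Bor\r{u}vka's spanning tree algorithm. The Borel construction in \S\ref{s:proofA} follows \cite{Til16}, and split-injectivity is Dold's argument \cite{Dol62}, as it is in \cite{Pal18}. What we add is the observation that the expansion applies to intersecting submanifolds, where collision is not an equivalence relation, and that it then gives the integral theorem directly.

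\paragraph{Outline.}
Section \ref{s:groups} defines the groups, and \S\ref{s:collisions} states Theorem B. The remaining sections prove the implications
\[
\text{Theorem \ref{t:nakaoka}}
\xrightarrow{\ \text{\S\ref{s:proofB}}\ }\text{Theorem B}
\xrightarrow{\ \text{\S\ref{s:proofA}}\ }\text{Theorem A}
\xrightarrow{\ \text{\S\ref{s:cones}}\ }\text{Corollary C}.
\]

\section{Symmetric diffeomorphism groups and stabilisation maps}\label{s:groups}

We write $[n]=\{1,\dots,n\}$ and $nX=[n]\times X$. The homotopy quotient of a $G$-space is $X_{hG}=EG\times_GX$, formed with Milnor's $EG$. Diffeomorphism groups carry the Whitney $C^\infty$ topology. If $M$ is non-compact, this may be either the weak or the strong one.

Choose a closed collar $\partial M\times[0,\infty]\subseteq M$, and extend it outwards to form
\[
M\ \subset\ \hat M=M\cup(\partial M\times[-1,0])\ \subset\ M^+=M\cup(\partial M\times(-\infty,0]).
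\]
Let $\cD$ and $\hat\cD$ be the groups of diffeomorphisms of $M$ and $\hat M$ that are the identity near the boundary. Extension by the identity gives inclusions $\cD\leq\hat\cD\leq\Diff(M^+)$.

Choose tubular neighbourhoods $\tau\colon T\to\partial M\times(-\frac12,\frac12)$ and $\tau_N\colon T\to\mathring N$ of $P$. Let $\tau_a$ be the translate of $\tau$ by $a-\frac12$ along the collar. We obtain embeddings
\[
\Phi=(\tau_1,\dots,\tau_n)\colon nT\to M,\qquad
\hat\Phi=(\tau_0,\dots,\tau_n)\colon(n+1)T\to\hat M.
\]
Let $T'\subset T$ be the closed disc bundle of radius $\frac12$.

\begin{defn}
The \emph{parametric connected sum} $M\sharp_{nP}nN$ is obtained by gluing $M\sm\Phi(nT')$ to $n$ copies of $N\sm\tau_N(T')$ along the necks $n(\mathring T\sm T')$, using the radial flip $r\mapsto\frac32-r$.

The group $\Sigma_H\Diff(M\sharp_{nP}nN)$ consists of the diffeomorphisms that are the identity near $\partial M$, preserve $M\sm\Phi(nT')$, permute the copies of $N\sm\tau_N(T')$, and act on the necks by an element of $H\wr\Sigma_n$. The group $\Sigma_H\Diff(M,nT)$ consists of the elements of $\cD$ that act on $\Phi(nT)$ by an element of $H\wr\Sigma_n$. The \emph{stabilisation maps} extend by the identity, and take values in the corresponding groups for $(\hat M,\hat\Phi)$.
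\end{defn}

The two cases can be handled together. Let $L$ be any topological group with a continuous homomorphism to $\Diff_{\mathrm{fib}}(T)$, so that $L\wr\Sigma_n$ acts on $nT$. For an embedding $e\colon nT\to\mathring M$, put
\[
G(M,e)=\{(\varphi,\lambda)\in\cD\times(L\wr\Sigma_n)\mid\varphi\circ e=e\circ\lambda\},
\]
and define $G(\hat M,e)$ in the same way. Extension by the identity gives a homomorphism
\begin{equation}\label{eq:stab}
G(M,\Phi)\longrightarrow G(\hat M,\hat\Phi).
\end{equation}

If $L=H$, then $G(M,\Phi)=\Sigma_H\Diff(M,nT)$. If $L$ is the group of diffeomorphisms of $N$ that act on $\tau_N(T)$ by an element of $H$, then $G(M,\Phi)\cong\Sigma_H\Diff(M\sharp_{nP}nN)$. Indeed, $\varphi$ and $\lambda$ glue together because $H$ commutes with the radial flip. Conversely, a symmetric diffeomorphism restricts to the two sides, and both restrictions extend fibrewise linearly over the deleted tubes. These constructions are continuous and mutually inverse. (This is the pullback description of \cite{Til16,Pal18}.)

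In both cases \eqref{eq:stab} is the stabilisation map. We will prove the conclusions of Theorem A for \eqref{eq:stab}, with $L$ arbitrary.

\section{Configuration spaces for a collision relation}\label{s:collisions}

\begin{defn}
A \emph{collision relation} on a space $Z$ is a closed symmetric subset of $Z\times Z$. Let $\Delta_{ab}\subseteq Z^n$ be the closed set where the coordinates $a$ and $b$ collide. We identify a simple graph $\Gamma$ on $[n]$ with its set of edges, and write
\[
\Delta_\Gamma=\bigcap_{ab\in\Gamma}\Delta_{ab},\qquad
U_\Gamma=Z^n\sm\bigcup_{ab\in\Gamma}\Delta_{ab}.
\]
In particular $\Delta_\varnothing=U_\varnothing=Z^n$. The \emph{configuration space} $\Conf_n(Z)$ is $U_\Gamma$ for the complete graph $\Gamma$.
\end{defn}

\begin{thmB}
Let $\hat Z$ be a space with a collision relation, $Z\subseteq\hat Z$ a subspace, and $z_0\in\hat Z$. Assume the following.
\begin{itemize}
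\item[\textup{(i)}] The space $\hat Z$ is path-connected, and $z_0$ collides with no point of $Z$.
\item[\textup{(ii)}] There is a homotopy $\kappa_t\colon\hat Z\to\hat Z$ taking non-colliding pairs to non-colliding pairs, with $\kappa_0=\mathrm{id}$, $\kappa_t(Z)\subseteq Z$ and $\kappa_1(\hat Z)\subseteq Z$.
\item[\textup{(iii)}] For every $n$, every graph $A$ and every forest $F$ on $[n]$, the corresponding subsets of $Z^n$ satisfy $H_q(U_A,U_A\sm\Delta_F;\mathbb Z)=0$ for $q<2|F|$.
\end{itemize}
Then the relative homology of the map
\[
s\colon\Conf_n(Z)_{h\Sigma_n}\longrightarrow\Conf_{n+1}(\hat Z)_{h\Sigma_{n+1}}
\]
that adjoins $z_0$ vanishes in degrees at most $n/2$.
\end{thmB}

\section{Proof of stability for symmetric diffeomorphism groups}\label{s:proofA}

In this section we assume $m\geq2p+2$ and deduce Theorem A from Theorem B.

\subsection{General position}

Say that two embeddings $e,e'$ of $T$ \emph{collide} if their cores $e(P)$ and $e'(P)$ intersect. This is a closed condition, since $P$ is compact.

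\begin{lem}\label{l:position}
If $U\subseteq\Emb(T,\mathring M)^n$ is open and $F$ is a forest on $[n]$, then $H_q(U,U\sm\Delta_F)=0$ for $q<(m-2p)|F|$.
\end{lem}

\begin{proof}
It suffices, for each $q$ in this range, to deform every map of pairs
\[
f=(f_1,\dots,f_n)\colon(D^q,\partial D^q)\longrightarrow(U,U\sm\Delta_F)
\]
off $\Delta_F$. Both target sets are open, so any sufficiently small deformation is through maps of pairs. After smoothing in the parameter $u\in D^q$, we may assume that each $f_a(u)(x)$ is smooth in $(u,x)$.

The points $f_a(u)(x)$ form a compact subset of $\mathring M$. Choose a finite-dimensional space of compactly supported vector fields on $\mathring M$ that spans the tangent space at each such point $y$. Write $g_v$ for the time-one flow of $v$. On a small open ball $V$ about $0$ in this space, all the maps $v\mapsto g_v(y)$ are submersions. Consider the map
\begin{align*}
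V^n\times D^q\times(P\times P)^F&\longrightarrow(\mathring M\times\mathring M)^F,\\
\bigl(v,u,(x_{ab},y_{ab})_{ab\in F}\bigr)&\longmapsto
\bigl(g_{v_a}f_a(u)(x_{ab}),\ g_{v_b}f_b(u)(y_{ab})\bigr)_{ab\in F},
\end{align*}
where each edge is written with $a<b$.

This map is transverse to the product of the diagonals. To see this, order the edges of the forest so that each has an endpoint $a$ lying on no earlier edge. Varying $v_a$ moves the component for that edge in every direction normal to the diagonal, and leaves the earlier components fixed. So the normal derivative in these variables is block triangular with surjective diagonal blocks.

The preimage of the product of the diagonals is therefore a manifold of dimension
\[
\dim V^n+q-(m-2p)|F|<\dim V^n.
\]
Its projection to $V^n$ has measure zero. For a small $v$ outside that projection, $(g_{tv_a}f_a)_a$, $0\leq t\leq1$, is the required deformation.
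\end{proof}

Let $\cE\subseteq\Emb(T,\mathring M)$ be the union of the path-components containing the embeddings $\tau_1\circ\ell$, $\ell\in L$. It is open and contains $\tau_a$ for all $a\geq1$. It is also preserved by each $\varphi\in\cD$: compressing the collar isotopes $\tau_1$ into the region where $\varphi$ is the identity, so $\varphi\circ\tau_1$ is isotopic to $\tau_1$. Define $\hat\cE$ likewise for $\hat M$, and set
\[
Z=\cE_{hL}\ \subseteq\ \hat Z=\hat\cE_{hL},\qquad z_0=[*,\tau_0].
\]
Since $L$ preserves the zero-section of $T$, the collision relation descends to $\hat Z$. Note that $\cD$ acts on $Z$ and $\hat Z$, preserves collisions and fixes $z_0$.

\begin{lem}\label{l:hypotheses}
These data satisfy the hypotheses of Theorem B.
\end{lem}

\begin{proof}
Hypothesis (i) holds because $L$ acts transitively on $\pi_0(\hat\cE)$ and $\tau_0(T)$ is disjoint from $M$.

For (ii), choose $\varepsilon>0$ such that $\tau_1(T)\subset\partial M\times(\varepsilon,1)$. Choose a smooth function $\beta\geq0$ that is supported in $[-2,\varepsilon]$ and equals $1$ on $[-1,0]$. Let $\kappa_t$ be the flow on $M^+$ of the vector field $\xi=\beta(r)\partial_r$, where $r$ is the collar coordinate. For $t\geq0$ it maps each of $M$ and $\hat M$ into itself and fixes $\tau_a$ for $a\geq1$. Also $\kappa_1(\hat M)=M$. Postcomposition with $\kappa_t$ is the required homotopy.

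For (iii), the pair $(U_A,U_A\sm\Delta_F)$ in $Z^n$ is a pair of bundles over $(BL)^n$, whose fibre is the corresponding pair in $\cE^n$. Apply Lemma \ref{l:position} and the relative Serre spectral sequence.
\end{proof}

\subsection{A model for the stabilisation map}

Put
\[
X_n=\Conf_n(Z)_{h(\cD\times\Sigma_n)},\qquad
X'_n=\Conf_n(\hat Z)_{h(\cD\times\Sigma_n)},\qquad
\hat X_n=\Conf_n(\hat Z)_{h(\hat\cD\times\Sigma_n)}.
\]
Thus $X_n$ is a homotopy quotient of $\Conf_n(\cE)$ by the group $\Pi=\cD\times(L\wr\Sigma_n)$, acting by $e\mapsto\varphi\circ e\circ\lambda^{-1}$. Let $O\subseteq\Conf_n(\cE)$ be the invariant subspace where the whole tubes, and not just their cores, are disjoint. The stabiliser of $e\in O$ is exactly $G(M,e)$.

\begin{lem}\label{l:model}
For every $e\in O$, the resulting map $BG(M,e)\to X_n$ is a weak equivalence. The same holds for $\hat M$ and $\hat X_n$.
\end{lem}

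\begin{proof}
Shrinking the fibres of $T$ deforms any compact family in $\Conf_n(\cE)$ into $O$, and preserves $O$. So $O\to\Conf_n(\cE)$ is a weak equivalence.

Now remove the sets $\Delta_{ab}$ from $\cE^n$ one at a time. At each step the relative $H_1$ vanishes, by Lemma \ref{l:position} for a single edge. Hence $\pi_0(O)\to\pi_0(\cE^n)$ is injective, and so $L^n$ acts transitively on $\pi_0(O)$. By Theorem \ref{t:isotopy}, the orbits of $\Pi$ in $O$ are open and the orbit maps have local sections. There is therefore just one orbit, and $\Pi\to O$ is a principal $G(M,e)$-bundle. It follows that $BG(M,e)\simeq O_{h\Pi}\simeq X_n$. The proof for $\hat M$ is identical.
\end{proof}

Adjoining $\tau_0$ takes $\Phi$ to $\hat\Phi$, and the induced map of stabilisers is \eqref{eq:stab}. So Lemma \ref{l:model} identifies \eqref{eq:stab}, on classifying spaces, with the composite
\begin{equation}\label{eq:model}
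X_n\xrightarrow{\ s\ }X'_{n+1}\longrightarrow\hat X_{n+1}.
\end{equation}
The second map only lengthens a collar.

\begin{lem}\label{l:collar}
The maps $X_n\to X'_n\to\hat X_n$ induce isomorphisms on homology.
\end{lem}

\begin{proof}
The equivariant inclusion $\Conf_n(Z)\to\Conf_n(\hat Z)$ is a homotopy equivalence by (ii), which deals with the first map. By Lemma \ref{l:model}, the composite is induced by the inclusion of $G=G(M,\Phi)$ into $\hat G=G(\hat M,\Phi)$. Conjugating the coordinate $\varphi$ by $\kappa_t$ gives endomorphisms $c_t$ of $\hat G$, where $c_0=\mathrm{id}$ and $c_1$ is an isomorphism onto $G$. So it suffices to show that $c_1$ acts as the identity on homology. If $\partial M$ is compact, or the topology is the weak one, then $c_t$ is a homotopy and we are done.

In the remaining case $\kappa_t$ is not continuous in $t$, so we cut off $\xi$. By the bar construction, any given homology class comes from a subgroup $G_0\leq\hat G$ generated by the images of finitely many singular simplices. In the strong topology, a convergent sequence eventually agrees with its limit outside a fixed compact set \cite[\S41]{KM97}. Hence the diffeomorphisms in any one simplex agree outside a compact set. All elements of $G_0$ are therefore supported in one closed set $Q\subseteq\hat M$ with $Q\cap\partial\hat M$ compact.

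The closed set $Q^+=\bigcup_{0\leq t\leq1}\kappa_t(Q)$ meets $\partial\hat M$ in the same compact set. So there are smooth functions $\chi_0,\chi_1\colon M^+\to[0,1]$, equal outside a compact set, with $\chi_0=0$ near $\partial\hat M$ and $\chi_1=1$ on $Q^+$. The time-one flows of $((1-t)\chi_0+t\chi_1)\xi$ depend continuously on $t$, map $\hat M$ into itself, and fix $\Phi$. Conjugation by them is a homotopy of homomorphisms $G_0\to\hat G$ from the restriction of an inner automorphism to $c_1|_{G_0}$. Thus $c_1$ fixes the given class.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem A]
Fix a coefficient group. Using Lemma \ref{l:collar}, write $h_n=H_*(X_n)=H_*(X'_n)$, and set $h_{-1}=0$. By \eqref{eq:model}, the map to be studied is $s\colon h_n\to h_{n+1}$.

\emph{Surjectivity.} The map $X_n\to X'_{n+1}$ is a map of bundles over $B\cD$, and on fibres it is the map of Theorem B. By that theorem, Lemma \ref{l:hypotheses} and the relative Serre spectral sequence, its relative homology vanishes in degrees at most $n/2$. So $s$ is surjective in these degrees.

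\emph{Split-injectivity.} For $0\leq k\leq n$, marking $k$ of the particles defines an $\binom nk$-sheeted covering of $X_n$. Let $t_k\colon h_n\to h_k$ be the transfer of this covering, followed by the map that forgets the unmarked particles. Using $X'_n$ gives the same homomorphism, by naturality. On $h_n$ we have $t_n=\mathrm{id}$, and we put $t_{-1}=0$. The covering of $X'_{n+1}$, pulled back along $s$, splits into the part where $z_0$ is unmarked and the part where it is marked. Hence
\[
t_k\,s=t_k+s\,t_{k-1}\colon h_n\longrightarrow h_k\qquad(0\leq k\leq n).
\]
Let $\theta_n\colon h_n\to\bigoplus_{k=0}^n h_k/s(h_{k-1})$ have components $t_k$. Then $\theta_{n+1}s=(\theta_n,0)$, and the last component of $\theta_{n+1}$ is the quotient map. If $\theta_n$ is an isomorphism, it follows that $s\colon h_n\to h_{n+1}$ is split-injective, and then that $\theta_{n+1}$ is an isomorphism by the five lemma. Since $\theta_0=\mathrm{id}$, induction completes the proof.
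\end{proof}

\section{Manifolds with conical singularities}\label{s:cones}

Let $\mathbf M_n$ be obtained from $M$ by collapsing each of $\tau_1(T'),\dots,\tau_n(T')$ to a point. The image of $\tau_a(\mathring T)$ is an open cone on $\partial T$. The group $\Diff_H^{\partial T}(\mathbf M_n)$ consists of the homeomorphisms that are diffeomorphisms away from the cone points, are the identity near $\partial M$, and permute these cones by cones on elements of $H$. It has the $C^\infty$ topology given by restriction to the complement of the open cones.

\begin{proof}[Proof of Corollary C]
Restrict an element of this group to $M\sm\Phi(n\mathring T)$, and extend it fibrewise linearly over the tubes. As observed in \cite{Pal18}, this is an isomorphism onto $\Sigma_H\Diff(M,nT)$: its inverse is passage to the quotient. It commutes with extension by the identity, so Theorem A applies.
\end{proof}

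\section{Proof of stability for configuration spaces}\label{s:proofB}

It remains to prove Theorem B. All chain complexes below are bounded below and consist of free abelian groups. We write $C\geq r$ if $H_q(C)=0$ for all $q<r$, where $r$ need not be an integer. Such bounds add under tensor products, and pass from the graded pieces of a finite filtration to the whole complex. If $\Sigma_n$ acts on $C$, then $C_{h\Sigma_n}$ denotes its tensor product over $\mathbb Z\Sigma_n$ with the bar resolution. This operation is exact, and preserves quasi-isomorphisms and the condition $C\geq r$. On singular chains it computes the homology of the homotopy quotient.

\subsection{The inclusion--exclusion complex}

Let $\Lambda_n$ be the exterior algebra with one generator $\omega_{ab}=\omega_{ba}$ of degree $-1$ for each edge of the complete graph on $[n]$. Its differential is left multiplication by the sum of the generators. It has a basis of monomials $\omega_\Gamma$, one for each graph $\Gamma$ on $[n]$. For a singular simplex $\sigma$ of $Z^n$, let $\Gamma(\sigma)$ be the graph of those edges $ab$ for which the image of $\sigma$ meets $\Delta_{ab}$.

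\begin{defn}
Let $K_n$ be the quotient of $C_*(Z^n)\otimes\Lambda_n$ in which $\sigma\otimes\omega_\Gamma$ is set to zero unless $\Gamma\subseteq\Gamma(\sigma)$.
\end{defn}

The discarded generators span a subcomplex, because the differential can only shrink $\Gamma(\sigma)$ or enlarge $\Gamma$. So $K_n$ is a chain complex, with an action of $\Sigma_n$. For graphs $F$ and $A$ on $[n]$ with no common edge, let $K[F,A]$ be the subquotient of $K_n$ spanned by the generators with $F\subseteq\Gamma\subseteq F\cup A$.

\begin{lem}\label{l:cancel}
There is a natural isomorphism $H_q(K[F,A])\cong H_{q+|F|}(U_A,U_A\sm\Delta_F)$. Moreover, $\sigma\mapsto\sigma\otimes1$ is an equivariant quasi-isomorphism $C_*(\Conf_n(Z))\to K_n$.
\end{lem}

\begin{proof}
The generators $\sigma\otimes\omega_F$ with $\sigma$ in $U_A$ span a subcomplex of $K[F,A]$. Up to a shift by $|F|$, it is
\[
C_*(U_A)\Big/\sum_{ab\in F}C_*(U_A\sm\Delta_{ab}).
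\]
The sets $U_A\sm\Delta_{ab}$ form an open cover of $U_A\sm\Delta_F$, so this has the stated homology by the theorem on small simplices.

Filter the quotient by this subcomplex by the dimension of $\sigma$. The associated graded is a direct sum over those $\sigma$ with $F\subseteq\Gamma(\sigma)$ and $A\cap\Gamma(\sigma)\neq\varnothing$. Each summand is, up to shift and sign, the exterior algebra on the non-empty set $A\cap\Gamma(\sigma)$, with differential given by multiplication by the sum of the generators. This is acyclic, so the quotient is acyclic.

The last assertion is the case where $F$ is empty and $A$ is complete.
\end{proof}

Let $R_j\subseteq K_j$ be the subcomplex spanned by the generators whose graph $\Gamma$ has no isolated vertex. Let $S_k=(C_*(Z)^{\otimes k})_{h\Sigma_k}$, with $S_{-1}=0$. Write $\hat K_n$, $\hat R_j$ and $\hat S_k$ for the same constructions applied to $\hat Z$.

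\subsection{Two estimates}

\begin{lem}\label{l:forest}
We have $R_j\geq j/2$, and $R_j\to\hat R_j$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
For a graph $\Gamma$ on $[j]$ with no isolated vertex, let $\mu_\Gamma(a)$ be the least neighbour of $a$. Adding an edge either leaves the function $\mu_\Gamma$ unchanged or lowers $\sum_a\mu_\Gamma(a)$. Filter $R_j$ by this sum. The associated graded splits into one complex for each function $\mu$ that occurs. Fix such a $\mu$, and put
\[
F=\bigl\{\{a,\mu(a)\}\mid a\in[j]\bigr\},\qquad
A=\bigl\{\{a,b\}\mid a\neq b,\ b>\mu(a),\ a>\mu(b)\bigr\}.
\]
These graphs have no common edge, and $\mu_\Gamma=\mu$ if and only if $F\subseteq\Gamma\subseteq F\cup A$. So the complex belonging to $\mu$ is $K[F,A]$.

The graph $F$ is a forest. Otherwise, let $c$ be the largest vertex of a cycle, and let $a\neq b$ be its neighbours on the cycle. Each of $a$ and $b$ has a neighbour smaller than $c$, so $\mu(a)\neq c\neq\mu(b)$. Since $ac$ and $bc$ belong to $F$, this forces $a=\mu(c)=b$, a contradiction.

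Lemma \ref{l:cancel} and hypothesis (iii) now give $K[F,A]\geq2|F|-|F|=|F|$. Every vertex lies on an edge of $F$, so $|F|\geq j/2$. This proves the first claim.

For the second, filter by the number of edges. By Lemma \ref{l:cancel} with $A=\varnothing$, the map on the homology of the graded pieces is induced by the inclusions $(Z^j,Z^j\sm\Delta_\Gamma)\to(\hat Z^j,\hat Z^j\sm\Delta_\Gamma)$. These are homotopy equivalences of pairs by (ii).
\end{proof}

\begin{lem}\label{l:free}
For $k\geq0$, the mapping cone of $z_0\otimes-\colon S_{k-1}\to\hat S_k$ is $\geq k/2$.
\end{lem}

\begin{proof}
By (ii), we may replace $S_{k-1}$ by $\hat S_{k-1}$. Write $C_*(\hat Z)=\mathbb Zz_0\oplus\tilde C$, where $\tilde C$ is the kernel of the augmentation. Then $\tilde C\geq1$ by (i). Expanding the tensor power and applying Shapiro's lemma gives
\[
\hat S_k\simeq\bigoplus_{i=0}^kC_*(B\Sigma_{k-i})\otimes(\tilde C^{\otimes i})_{h\Sigma_i}.
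\]
The map $z_0\otimes-$ preserves $i$, and on each summand it is induced by $\Sigma_{k-i-1}\leq\Sigma_{k-i}$. Its cone is thus quasi-isomorphic to the sum of the complexes
\[
C_*(B\Sigma_{k-i},B\Sigma_{k-i-1})\otimes(\tilde C^{\otimes i})_{h\Sigma_i},
\]
where $B\Sigma_{-1}=\varnothing$. By Theorem \ref{t:nakaoka}, each of these is $\geq(k-i)/2+i\geq k/2$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem B]
Number the coordinates of $\hat Z^{n+1}$ from $0$ to $n$. By (i), the graph $\Gamma(z_0,\sigma)$ is $\Gamma(\sigma)$ with the isolated vertex $0$ added. Therefore
\[
s\colon K_n\longrightarrow\hat K_{n+1},\qquad
\sigma\otimes\omega_\Gamma\longmapsto(z_0,\sigma)\otimes\omega_\Gamma
\]
is a $\Sigma_n$-equivariant chain map, extending the given map on configuration spaces. By Lemma \ref{l:cancel}, we must show that the cone of $(K_n)_{h\Sigma_n}\to(\hat K_{n+1})_{h\Sigma_{n+1}}$ is $\geq(n+1)/2$.

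Filter both complexes by the subcomplexes in which $\Gamma$ has at least $j$ non-isolated vertices. These finite filtrations are preserved by the symmetric groups and by $s$. The graded piece $\mathrm{gr}^jK_n$ is a direct sum over the possible sets of $j$ non-isolated vertices. It is thus induced from the action of $\Sigma_{n-j}\times\Sigma_j$ on the summand $K_{n,j}$ where these are the last $j$ vertices.

The shuffle product, which is associative and symmetric, gives a $(\Sigma_{n-j}\times\Sigma_j)$-equivariant chain map
\[
C_*(Z)^{\otimes(n-j)}\otimes R_j\longrightarrow K_{n,j}.
\]
This is a quasi-isomorphism. Indeed, filtering by the number of edges and using Lemma \ref{l:cancel} with $A=\varnothing$ reduces it to the Eilenberg--Zilber equivalences
\[
C_*(Z)^{\otimes(n-j)}\otimes C_*(Z^j,Z^j\sm\Delta_\Gamma)\longrightarrow
C_*\bigl(Z^n,Z^{n-j}\times(Z^j\sm\Delta_\Gamma)\bigr).
\]
The same applies to $\hat K_{n+1}$, and $s$ is the shuffle product with the $0$-simplex $z_0$. So Shapiro's lemma identifies the map on the homotopy quotients of the $j$th graded pieces, for $0\leq j\leq n+1$, with
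\[
S_{n-j}\otimes(R_j)_{h\Sigma_j}\longrightarrow\hat S_{n+1-j}\otimes(\hat R_j)_{h\Sigma_j}.
\]
On the second factor this is a quasi-isomorphism between complexes that are $\geq j/2$, by Lemma \ref{l:forest}. On the first factor it is the map of Lemma \ref{l:free}. Its cone is therefore
\[
\geq\ \frac{n+1-j}{2}+\frac j2\ =\ \frac{n+1}{2}
\]
for every $j$, as required.
\end{proof}

\end{document}
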